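\documentclass{ws-procs975x65}

\begin{document}

\title{Newton's constant, unitarity and the number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use unitarity and analyticity to bound the scale up to which Einstein gravity can describe $n$ massless species in four dimensions. At leading order in $1/n$, and to all orders in $G_N n$, this scale is at most $208/\sqrt{G_N n}$. The bound depends on neither an ultraviolet nor an infrared cutoff, and it holds for scalars, fermions and gauge bosons alike.
\end{abstract}

\bodymatter

\section*{}

General relativity is an effective theory, and the energy at which it must be replaced depends on how much matter there is. That energy can lie far below the Planck mass $M=G_N^{-1/2}$. Calmet \cite{C}, reporting on work with Hsu and Reeb \cite{CHR}, locates it through the condition $M(\mu)\sim\mu$ and the one-loop formula
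\begin{equation}
\label{run}
M(\mu)^2=M^2-\frac{\mu^2}{12\pi}\,(N_0+N_{1/2}-4N_1),
\end{equation}
for $N_0$ real scalars, $N_{1/2}$ Weyl fermions and $N_1$ gauge bosons. A scale of order $M/\sqrt N$ for $N$ species is also suggested by other arguments \cite{Ven,Dvali}. Equation (\ref{run}) cannot establish it, because a quadratic divergence depends on the regulator and does not define a universal running coupling \cite{AD}. Han and Willenbrock \cite{HW} found that tree-level unitarity fails at $G_Ns\,(N_0+3N_{1/2}+12N_1)=60$. However, summing the matter bubbles restores unitarity \cite{HW,AAD}, at the price of new poles in the propagator.

The strongest result we know of is due to Caron-Huot and Li \cite{CL}, who derive a species bound from a dispersive sum rule for graviton scattering. Their argument uses one-loop amplitudes and requires growth slower than $s^2$. It also integrates over the $t$-channel graviton pole, which in four dimensions produces the logarithm of an infrared cutoff. The bound is lost when that cutoff is removed. Related species bounds have been discussed for photon scattering \cite{HMRV} and in anti-de Sitter space \cite{Belin}. For a single scalar, the ratio of the cutoff to $M$ has been bounded using full unitarity \cite{TX,PRTX}, and the infrared logarithm in bounds on Wilson coefficients has been made finite by placing the theory between walls \cite{Dong}.

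Here we obtain a bound in flat four-dimensional space which has no infrared logarithm, holds to all orders in $G_Nn$, and allows any polynomial growth. The idea is to study the annihilation of one species into another. The graviton pole then lies in the $s$-channel, where unitarity limits its residue, and there is no forward singularity. We borrow the singlet channel from Ref.~\cite{HW}, the smearing over momentum transfer from Refs.~\cite{CMRS,HZ}, and the combined use of positivity and full unitarity from Martin and \L ukaszuk \cite{Martin,LM}.

Let the species be massless and let $n=\max(\lfloor N_0/2\rfloor,N_{1/2},N_1)$. The fields of the corresponding spin give $n$ particles $i$ of helicity $h=0$, $1/2$ or $1$, and $n$ antiparticles $\bar\imath$ of helicity $-h$. We put $\lambda=2h$. Averaging the amplitude over $U(n)$ rotations of the labels gives
\begin{equation}
{\cal M}(i\bar k\to j\bar l)=A\,\delta_{ik}\delta_{jl}+A'\,\delta_{ij}\delta_{kl}.
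\end{equation}
No flavor symmetry is needed, since the average preserves analyticity, crossing and the unitarity inequalities. As in Ref.~\cite{Tom}, we take $n\to\infty$ with $G_Nn$ fixed. We assume that $A$ and $A'$ are of order $1/n$, as they are for graviton exchange, and that $T=\lim nA$ exists. The singlet amplitude $nA+A'$ then tends to $T$. The Coulomb pole sits in $A'$. It drops out in this limit together with the soft graviton logarithms, after which an infrared regulator can be removed. We make four assumptions about $T$, with $s+t+u=0$.

(a) \emph{Unitarity.} For $s>0$ and $x=-1-2u/s\in[-1,1]$,
\begin{equation}
\label{pw}
T=16\pi\sum_{J\ge\lambda}(2J+1)\,a_J(s)\,d^J_{\lambda\lambda}(x),\qquad S_J=1+2ia_J,\qquad |S_J|\le1 .
\end{equation}

(b) \emph{Crossing and a gap.} The crossed processes are $i\bar\jmath\to i\bar\jmath$ in the $t$-channel and $ij\to ij$ in the $u$-channel, with $i\neq j$. Their two-particle light cuts are of order $1/n^2$ and do not appear in $T$. Let $m$ be the lowest energy at which either process has an absorptive part of order $1/n$. We assume $m>0$, and $m=\infty$ is allowed. Let $\sigma(t)$ be the total $i\bar\jmath$ cross section at order $1/n$. The $t$-channel partial waves have non-negative absorptive parts and $|d^J_{\lambda\lambda}|\le1$, so the optical theorem gives
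\begin{equation}
\label{opt}
|{\rm Im}\,T|\le n\,t\,\sigma(t)\qquad (t\ge m^2,\ -t\le u\le0).
\end{equation}

(c) \emph{Analyticity.} For fixed $u\in(-m^2,0]$, $T$ is real analytic in $s$ apart from the cuts $s\ge0$ and $t\ge m^2$. It obeys a dispersion relation with finitely many subtractions, locally uniformly in $u$. The series (\ref{pw}) for ${\rm Im}\,T$ converges up to the nearest crossed singularity, and so for $0\le t<m^2$.

(d) \emph{The graviton pole.} As $s\to0$ from any direction, $sT\to-8\pi G_Nn\,u^2$, locally uniformly in $u$. This is the common residue of the tree amplitudes $A=8\pi G_N\,tu/s$, $2\pi G_N\,u(3t-u)/s$ and $-8\pi G_N\,u^2/s$ for the three spins.

Nothing else is assumed about the singlet channel. It may be strongly coupled and may contain resonances of any mass and spin. Our main result is that, for every $0<\mu<m$,
\begin{equation}
\label{main}
\frac1{M^2}\le\frac{2132}{n\mu^2}+\frac{7}{16\pi^2\mu^4}\int_{m^2}^\infty dt\;t\,\sigma(t)\,k\big(\sqrt t/\mu\big),
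\qquad k(w)=\frac{64\,e^{1-w}}{(1+w)^6}.
\end{equation}
Einstein gravity has $\sigma=0$ and $m=\infty$ at this order in $1/n$, whatever the running of its coupling. Indeed $A$ is then a single dressed graviton exchange, which is a polynomial in $u$. The integral in (\ref{main}) therefore measures new physics only.

To turn (\ref{main}) into a bound on a scale, define
\begin{equation}
\label{def}
g=\frac1\pi\int_{m^2}^\infty\frac{\sigma(t)}{t^4}\,dt,\qquad
B=\frac{g\,m^6}{8\pi G_N},\qquad
\mu_*=\min\Big\{m,\ \Big(\frac{8\pi G_N}{g}\Big)^{1/6}\Big\}.
\end{equation}
Here $g$ is the contribution of the new states to the coefficient of $t^4$ in the forward elastic amplitude, and $B$ is their strength relative to gravity at threshold. At the energy $\mu_*$, either new states are produced or the contact term $gt^4$ reaches the size $8\pi G_Nt$ of graviton exchange. This physical scale replaces the condition $M(\mu)\sim\mu$, in the spirit of the definition by higher-derivative operators in Ref.~\cite{HVWW}. We will show that $\sigma$ cannot vanish identically and that
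\begin{equation}
\label{bounds}
\mu_*\le\frac{208\,M}{\sqrt n},\qquad\qquad
m\le\frac{48\,M}{\sqrt n}\,\big(5+\ln_+B\big),
\end{equation}
where $\ln_+B=\max(0,\ln B)$. The first bound has no free parameter. The second shows that new states must appear near $M/\sqrt n$, and that coupling them more strongly can postpone them only logarithmically.

To derive (\ref{main}), choose units with $\mu=1$, so that $m>1$, and write $q=-u$. Let $\psi(q)=q^2(1-q)^2$ for $0\le q\le1$ and $\psi(q)=0$ for $q>1$, and define
\begin{equation}
\Phi(s)=\int_0^1dq\,\psi(q)\,T(s,u=-q).
\end{equation}
This function has a right cut $s\ge0$ and a left cut $s\le1-m^2<0$. Since $\int\psi\,q^2dq=1/105$, assumption (d) gives $s\Phi\to-8\pi G_Nn/105$ as $s\to0$.

We first bound $\Phi$ on the right cut. Fix $s>0$ and put $d_J(q)=d^J_{\lambda\lambda}(2q/s-1)$. These polynomials are complete and orthogonal on $[0,s]$, with $\int_0^sd_J^2\,dq=s/(2J+1)$. They satisfy
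\begin{equation}
L\,d_J=J(J+1)\,d_J,\qquad L=-\partial_q\,q(s-q)\,\partial_q+\frac{\lambda^2s}{q}.
\end{equation}
Let $\psi_J=\int_0^s\psi\,d_J\,dq$ and $\nu(s)=\sum_J(2J+1)|\psi_J|$. We claim that
\begin{equation}
\label{nu}
\nu(s)\le\tfrac13\max(1,s).
\end{equation}
The function $\psi$ is continuously differentiable and $q(s-q)$ vanishes at both ends of the interval. Integrating by parts therefore gives $\int_0^s(L\psi)\,d_J\,dq=J(J+1)\psi_J$. For $\alpha>0$ introduce the weights
\begin{equation}
W_J=(\alpha+J^2)\big(\alpha+(J+1)^2\big)=\big(\alpha+J(J+1)\big)^2+\alpha .
\end{equation}
The sum $\sum_{J\ge0}(2J+1)/W_J$ telescopes to $1/\alpha$. The Cauchy--Schwarz inequality and Parseval's identity then give
\begin{equation}
\label{cs}
\nu^2\le\frac1\alpha\sum_J(2J+1)W_J\psi_J^2
=\frac s\alpha\int_0^sdq\,\Big[\big((\alpha+L)\psi\big)^2+\alpha\psi^2\Big].
\end{equation}
The integrand is non-negative and vanishes for $q>1$, so we may replace the range by $[0,1]$. On that range
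\begin{equation}
L\psi=s\big[(\lambda^2-4)q-2(\lambda^2-9)q^2+(\lambda^2-16)q^3\big]+6q^2-24q^3+20q^4 .
\end{equation}
Taking $\alpha=20s$ and doing the polynomial integral, we find
\begin{equation}
12600\,\nu^2\le(832+108\lambda^2+6\lambda^4)\,s^2-(452+12\lambda^2)\,s+136 .
\end{equation}
For $\lambda\le2$ the right side is at most $1360s^2-452s+136$, which is less than $1400\max(1,s)^2$. This proves (\ref{nu}).

By (\ref{nu}), the expansion $s\psi(q)=\sum_J(2J+1)\psi_Jd_J(q)$ converges uniformly on $[0,s]$. At $q=s$, where $d_J=1$, it gives $\sum_J(2J+1)\psi_J=s\psi(s)$. Inserting $a_J=\frac i2(1-S_J)$ in (\ref{pw}), we obtain the contribution of the physical region to $\Phi$:
\begin{equation}
\label{phys}
\int_0^sdq\,\psi\,T=8\pi i\,s\psi(s)-8\pi i\sum_J(2J+1)S_J\psi_J .
\end{equation}
The last term has modulus at most $8\pi\nu$. For $s\ge1$ the first term vanishes and (\ref{phys}) is all of $\Phi$.

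For $s<1$ there remains the unphysical range $s<q\le1$, where $x>1$ and $0<t<1<m^2$. In this range
\begin{equation}
d^J_{\lambda\lambda}(x)=\Big(\frac{1+x}2\Big)^{\lambda}P^{(0,2\lambda)}_{J-\lambda}(x)>0,
\end{equation}
because the zeros of the Jacobi polynomials lie in $(-1,1)$. Since ${\rm Im}\,a_J\ge0$, assumption (c) gives ${\rm Im}\,T\ge0$ there. As $\psi\ge0$, we conclude that
\begin{equation}
\label{right}
{\rm Im}\,\Phi(s)\ge-\frac{8\pi}3\quad(0<s<1),\qquad\qquad
|\Phi(s)|\le\frac{8\pi}3\,s\quad(s\ge1).
\end{equation}

We now use analyticity. Let $K(s)=k(w)$ with $w=\sqrt{1-s}$ and ${\rm Re}\,w\ge0$. This kernel is analytic off $[1,\infty)$ and positive for $s<1$, and $K(0)=1$. Integrate $K\Phi$ just above the real axis, passing over $s=0$ on a small semicircle, and close the contour in the upper half plane. To dispose of the arc at infinity, multiply $K$ by $(1+\epsilon w)^{-p}$, with $p$ large enough to overcome the growth allowed by (c). This factor has modulus at most one and is positive for $s<1$. It therefore preserves every estimate below, and we can let $\epsilon\to0$ at the end. The imaginary part of the contour integral gives the sum rule
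\begin{equation}
\label{sum}
\frac{8\pi^2G_Nn}{105}=-\int_{0^+}^1ds\,K\,{\rm Im}\,\Phi-\int_1^\infty ds\,{\rm Im}(K\Phi)-\int_{-\infty}^{1-m^2}ds\,K\,{\rm Im}\,\Phi .
\end{equation}
For $s>1$ the variable $w$ is imaginary and $|1+w|^2=s$, so $|K|=64e/s^3$. Hence
\begin{equation}
\int_1^\infty s|K|\,ds=64e,\qquad
\int_0^1K\,ds\le128e\int_0^\infty\frac{w\,dw}{(1+w)^6}=\frac{32e}5 .
\end{equation}
By (\ref{right}), the first two terms of (\ref{sum}) add up to at most $\frac{8\pi}3\cdot\frac{352e}5$.

In the third term we change variables from $s$ to $t=q-s$. The condition $-t\le u\le0$ holds, so (\ref{opt}) applies. Since $k$ is decreasing, $K(q-t)=k(\sqrt{1-q+t})\le k(\sqrt t)$. Using $\int\psi\,dq=1/30$, we arrive at
\begin{equation}
\frac{8\pi^2G_Nn}{105}\le\frac{8\pi}3\cdot\frac{352e}5+\frac n{30}\int_{m^2}^\infty dt\;t\,\sigma(t)\,k(\sqrt t).
\end{equation}
Restoring $\mu$ and using $2464e/\pi<2132$ gives (\ref{main}).

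The bounds (\ref{bounds}) follow by choosing $\mu$. If $\sigma$ vanished identically, the derivation would give $G_Nn\mu^2\le2132$ for all $\mu<m$. In particular $m=\infty$ is impossible. (At finite $m$ the two crossed channels must not both be empty, and the statement that $\sigma$ cannot vanish is to be read in this sense: either $m\le\sqrt{2132}\,M/\sqrt n$, or $\sigma\neq0$.) In general, (\ref{main}) and (\ref{def}) imply
\begin{equation}
\label{mom}
G_N\le\frac{2132}{n\mu^2}+\frac{7g\mu^6}{16\pi}\,\sup_{w\ge m/\mu}w^{10}k(w).
\end{equation}
The logarithmic derivative of $w^{10}k(w)$ is $(5-w)(w+2)/[w(1+w)]$. This function therefore peaks at $w=5$, where it equals $5^{10}3^{-6}e^{-4}<246$, and it decreases thereafter. We may suppose $g<\infty$, since otherwise both bounds are trivial.

For the first bound take $\mu=\mu_*/4$. Since $g\le8\pi G_N/\mu_*^6$, the last term of (\ref{mom}) is at most $\frac{861}{4096}G_N$. Thus $G_Nn\mu_*^2<43200<208^2$.

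For the second take $\mu=m/y$ with $y=5+\ln_+B$. The last term of (\ref{mom}) is then
\begin{equation}
224\,G_N\,B\,e^{1-y}\frac{y^4}{(1+y)^6}\le224\,G_N\,e^{-4}\,\frac{5^4}{6^6}<0.055\,G_N .
\end{equation}
Thus $G_Nn\,m^2<2257\,y^2<48^2y^2$, which completes the derivation.

One may ask whether higher loops or higher-derivative operators can change the conclusion. Within assumptions (a)--(d) they cannot, because we never expanded in $G_Nns$. In particular, no modification of the graviton propagator alone is consistent with these assumptions, so the self-healing of Ref.~\cite{AAD} cannot complete the theory. Some restriction on growth is necessary, however. Take $a_J=0$ for $J\ne2$ and
\begin{equation}
a_2(s)=\frac\pi2\,\frac{I_1(\ell\sqrt{-s})}{K_1(\ell\sqrt{-s})},\qquad
\ell^2=\frac{2G_Nn}{5\pi}\binom4{2+\lambda}^{-1},
\end{equation}
where $I_1$ and $K_1$ are modified Bessel functions. This amplitude has the pole (d) and no crossed cut. It has no other poles, since $K_1$ has no zeros in the right half plane. It is unitary, since $S_2=-H_1^{(2)}(\ell\sqrt s)/H_1^{(1)}(\ell\sqrt s)$ for $s>0$. It escapes (\ref{main}) only by growing like $e^{2\ell\sqrt{-s}}$, that is, by being nonlocal over a distance of order $\sqrt n/M$.

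These results apply to the hidden sectors proposed for the hierarchy problem \cite{C,CHR}. For $10^{33}$ massless Weyl fermions, $M=1.22\times10^{19}$~GeV gives $\mu_*<81$~TeV. The same bound holds for $10^{33}$ abelian gauge bosons, although (\ref{run}) predicts that they raise the Planck mass. It also holds for spectra with $N_0+N_{1/2}=4N_1$, for which (\ref{run}) predicts no effect. The signs in (\ref{run}) therefore offer no way around the species bound. On the other hand, (\ref{main}) guarantees only cross sections of gravitational strength, so it does not by itself predict a collider signal.

We obtain no constraint on grand unified theories. Their gauge interactions violate (b), and for $n\sim10^3$ our bound exceeds $M$. We have not estimated corrections in $1/n$. Our constants are not optimized and are much larger than the tree-level estimate. We do not claim that they are smaller than those of Ref.~\cite{CL} at a given finite infrared cutoff, since that bound concerns a different amplitude and defines the scale differently.

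Finally, Caron-Huot and Li proposed to identify the cutoff of field theory with the onset of high spins \cite{CL}. Our inequality bounds a scale of this kind under one further assumption, the usual forward sum rule. This states that the coefficient of $u^4$ in $T$ tends, as $s\to0$, to $ng_4$ with
\begin{equation}
g_4=\frac1\pi\int_{m^2}^\infty\frac{\sigma_{i\bar\jmath}(t)+\sigma_{ij}(t)}{t^4}\,dt\ge g .
\end{equation}
The leading term of $d^4_{\lambda\lambda}$ is $\binom8{4+\lambda}(u/s)^4$, so near threshold $a_4\simeq ng_4s^4/\big[144\pi\binom8{4+\lambda}\big]$. Graviton exchange does not contribute to this wave. Suppose that $\Lambda\le m$ and that $|a_4|\le(s/\Lambda^2)^4$ as $s\to0$. Then $ng\le10080\pi/\Lambda^8$, and (\ref{mom}) with $\mu=2\Lambda/5$ gives $G_Nn\Lambda^2<13325+4444$. Hence
\begin{equation}
\Lambda\le\frac{134\,M}{\sqrt n}.
\end{equation}
By this energy, either two distinct species produce new states, or the threshold law of the spin-four wave reaches the unitarity limit.

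\end{document}
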